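\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Ps}{\mathbf{P}}
\numberwithin{equation}{section}

\title[Nodal threefolds with defect]{A short proof of the Ciliberto--Di Gennaro conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a non-factorial nodal hypersurface of degree $d$ in
$\Ps^4$ has at least $(d-1)^2$ nodes, and that it contains a plane or a quadric
surface if it has at most $2(d-2)(d-1)$ nodes. The second statement is
Kloosterman's theorem when $d\geq 7$. Our proof covers all $d\geq 3$. Besides the
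classical formula for the defect, it uses only linear algebra and B\'ezout's
theorem.
\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset\Ps^4$ be a complex hypersurface of degree $d\geq3$ whose only
singularities are nodes. We say that $X$ has \emph{defect} if $h^4(X)>h^2(X)$ or,
equivalently, if $X$ is not factorial. A general hypersurface through a plane has
defect and $(d-1)^2$ nodes. A general hypersurface through a quadric surface has
defect and $2(d-2)(d-1)$ nodes. Ciliberto and Di Gennaro \cite{CD} conjectured
that every $X$ with defect and at most $2(d-2)(d-1)$ nodes contains one of these
two surfaces.

Let us review what is known. Cheltsov proved that defect requires $(d-1)^2$ nodes
\cite{ChFac}, and that $X$ contains a plane in the extremal case \cite{ChPlane}.
The conjecture is due to Finkelnberg and Werner \cite{FW} for $d=3$, and to
Cheltsov \cite{ChQuartic} and Shramov \cite{Sh} for $d=4$. Kloosterman
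\cite[Theorem 5.5]{Kl} proved it for $d\geq7$. His proof uses the theorems of
Macaulay and Gotzmann, the work of Green \cite{GrNL} and Voisin \cite{Vo} on small
components of the Noether--Lefschetz locus, and a separate analysis for $d=7$.
Kvitko \cite{Kv} extended it to $d=6$ by excluding further Hilbert functions. We
believe that Kloosterman has also announced the case $d=5$, although we cannot
give a reference. Our contribution is a simpler proof, and we claim no priority
for any value of $d$.

\begin{theorem}\label{thmMain}
Let $X\subset\Ps^4$ be a non-factorial nodal hypersurface of degree $d\geq3$. Then
$X$ has at least $(d-1)^2$ nodes. If $X$ has at most $2(d-2)(d-1)$ nodes, then one
of the following holds:
\begin{enumerate}
\item $X$ contains a plane;
\item $d\geq4$, $X$ contains an irreducible quadric surface, and $X$ has exactly
$2(d-2)(d-1)$ nodes.
\end{enumerate}
\end{theorem}

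The strategy is as follows. Like Kloosterman, we attach to the nodes a Gorenstein
ideal $I$ of socle degree $2d-4$, such that $I_{d-1}$ is base point free and the
number of nodes is at least $\sum_k h_I(k)$. The estimate $h_I(k)\geq k+1$ for
$k\leq d-2$ then gives Cheltsov's bound. This much follows
\cite[Theorem 4.1]{Kl}.

The main simplification is that the conjecture follows from a second application
of the same estimate, to a colon ideal. Suppose that $h_I(1)\geq3$. We want to
show that $h_I(k)\geq2k+1$ for $k\leq d-3$. This is easy if the restriction of
$I_k$ to a general hyperplane has codimension at least two. If it does not, then
the base locus of $I_k$ contains a line. Choose a linear form $z\notin I$ which
vanishes on this line, and write
\[ h_I(k)=h_{(I,z)}(k)+h_{(I:z)}(k-1). \]
The line contributes $k+1$ to the first term. The ideal $(I:z)$ is again
Gorenstein, so the second term is at least $k$. A similar bound holds in the
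middle degree, and the bounds add up to exactly $2(d-2)(d-1)$. Hence there are no
exceptional Hilbert functions to discuss.

The second simplification is that, for a suitable $I$, the number $h_I(1)$ is the
dimension of the span of the nodes responsible for the defect. These nodes
therefore lie on a plane or a quadric, and B\'ezout's theorem puts this surface, or
a component of it, inside $X$. No Noether--Lefschetz theory is needed. We also do
not use the Eisenbud--Green--Harris conjecture, of which a proof was recently
announced \cite{OAI}, and which implies the first of the two estimates.

Section~\ref{secHilb} contains two elementary lemmas on Hilbert functions. In
Section~\ref{secNod} we state the formula for the defect, which is the only
non-elementary result we quote, and we construct $I$. Cheltsov's bound is proved
in Section~\ref{secDef} and the conjecture in Section~\ref{secCDG}. We do not
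discuss the results of \cite{Kl} on double solids and on hypersurfaces of higher
dimension.

\section{Hilbert functions and hyperplane sections}\label{secHilb}
Let $S=\C[x_0,\dots,x_4]$. For a homogeneous ideal $I\subset S$ put
$h_I(k)=\dim(S/I)_k$. For every linear form $x$, multiplication by $x$ identifies
$(S/(I:x))_{k-1}$ with the kernel of $(S/I)_k\to(S/(I,x))_k$. Hence
\begin{equation}\label{eqColon}
h_I(k)=h_{(I,x)}(k)+h_{(I:x)}(k-1).
\end{equation}
We use two further facts without comment. The space $S_k$ is spanned by $k$-th
powers of linear forms, and the function $\ell\mapsto h_{(I,\ell)}(k)$ takes its
minimum on a dense open subset of $S_1$.

The first lemma is a special case of Green's hyperplane restriction theorem
\cite{GrHyp}. In this case Green's induction becomes very short.

\begin{lemma}\label{lemRes}
Let $k\geq1$ and $r\in\{1,2\}$. If $h_{(I,\ell)}(k)\geq r$ for a general linear
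form $\ell$, then $h_I(k)\geq rk+1$.
\end{lemma}
\begin{proof}
The case $k=1$ is clear, so let $k\geq2$. Fix $\ell_0$ for which
$h_{(I,\ell_0)}(k)$ is minimal and put $B=S/(I,\ell_0)$. We claim that
$\dim xB_{k-1}\geq r$ for some linear form $x$. If $r=1$, take any $x$ with
$x^k\neq0$ in $B$. If $r=2$, choose $y,z$ with $y^k,z^k$ independent in $B$. If
neither $y$ nor $z$ works, then $yB_{k-1}=\C y^k$ and $zB_{k-1}=\C z^k$, so that
$yzB_{k-2}=0$. Then $(y+z)B_{k-1}$ contains both $y^k$ and $z^k$, and $x=y+z$
works.

Fix such an $x$. The space $x\cdot(S/(I,\ell))_{k-1}$ has dimension
$h_{(I,\ell)}(k)-h_{(I,x,\ell)}(k)$. When we pass from $\ell_0$ to a general
$\ell$, the first term is unchanged and the second does not increase, so this
dimension is still at least $r$. The space is a quotient of
$(S/((I:x),\ell))_{k-1}$. Thus $(I:x)$ satisfies the hypothesis in degree $k-1$,
and $h_{(I:x)}(k-1)\geq r(k-1)+1$ by induction. Since $h_{(I,x)}(k)\geq r$, the
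lemma follows from \eqref{eqColon}.
\end{proof}

The second lemma takes the place of Gotzmann's theorem. Its proof is the familiar
argument with commuting multiplication operators, as used for flat extensions of
moment matrices in \cite{LM}.

\begin{lemma}\label{lemBase}
Let $A=S/I$, let $k\geq1$, and let $\ell$ be a linear form. Suppose that
$A_k=\ell A_{k-1}\neq0$ and that $\ell:A_k\to A_{k+1}$ is injective. Then $I_{k+1}$
has a base point.
\end{lemma}
\begin{proof}
We have $A_{k+1}=A_1A_k=\ell A_k$, so $\ell:A_k\to A_{k+1}$ is bijective. For
$x\in S_1$ define an endomorphism $T_x$ of $A_k$ by $\ell\,T_x(a)=xa$. For
$b\in A_{k-1}$ we have $T_x(\ell b)=xb$, and so $\ell\,T_yT_x(\ell b)=yxb$. This is
symmetric in $x$ and $y$, hence the $T_x$ commute.

Let $\mu\in A_k^*$ be a common eigenvector of their transposes. The eigenvalue is
linear in $x$, so there is a vector $p\in\C^5$ with $\mu\circ T_x=x(p)\mu$ for all
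$x$. Here $\ell(p)=1$, because $T_\ell$ is the identity. Define a nonzero
$\nu\in A_{k+1}^*$ by $\nu(\ell a)=\mu(a)$. Then
\[ \nu(xa)=x(p)\,\nu(\ell a)\qquad\mbox{for all } x\in S_1,\ a\in A_k. \]
By replacing the factors of a monomial with $\ell$, one at a time, we get
$\nu(g)=g(p)\,\nu(\ell^{k+1})$ for all $g\in S_{k+1}$. In particular
$\nu(\ell^{k+1})\neq0$, and $g(p)=0$ for all $g\in I_{k+1}$.
\end{proof}

\begin{definition}
An ideal $I\subset S$ is \emph{Gorenstein of socle degree $s$} if there is a
nonzero linear map $\lambda:S_s\to\C$ such that
\[ I_k=\{g\in S_k\mid\lambda(gS_{s-k})=0\}\quad\mbox{for } 0\leq k\leq s, \]
and $I_k=S_k$ for $k>s$.
\end{definition}

For such an ideal put $A=S/I$. The pairing $(a,b)\mapsto\lambda(ab)$ on
$A_k\times A_{s-k}$ is perfect. Therefore $h_I(k)=h_I(s-k)>0$ for $0\leq k\leq s$,
and for every linear form $\ell$
\begin{equation}\label{eqDual}
A_k=\ell A_{k-1}\quad\Longleftrightarrow\quad
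\ell:A_{s-k}\to A_{s-k+1}\mbox{ is injective.}
\end{equation}
If $z\notin I$ is a linear form, then $(I:z)$ is Gorenstein of socle degree $s-1$,
with linear map $g\mapsto\lambda(zg)$.

\section{Nodal hypersurfaces}\label{secNod}
\begin{notation}
From now on $X=V(f)\subset\Ps^4$ is a nodal hypersurface of degree $d\geq3$, and
$\Sigma$ is its set of nodes. We choose coordinates such that $x_0$ vanishes at no
node, and we represent each node $p$ by the vector with $x_0(p)=1$. A \emph{polar}
is a linear combination of the partial derivatives of $f$. The polars have degree
$d-1$, and their common zero set is $\Sigma$.
\end{notation}

The following criterion comes from the formula
$h^4(X)-h^2(X)=\#\Sigma-h_{I(\Sigma)}(2d-5)$, see \cite{Di,Cy}. It is also the
starting point of \cite{ChFac,Kl,Kv}.

\begin{proposition}\label{prpDefect}
The hypersurface $X$ is factorial if and only if $\Sigma$ imposes independent
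conditions on forms of degree $2d-5$.
\end{proposition}

The next construction is that of \cite[Theorem 4.1 and Lemma 5.3]{Kl}, with an
explicit choice of $\lambda$. The additional property that we need is $J_1=I_1$. A
related statement for minimal dependent subschemes appears in
\cite[Section 3]{Lin}.

\begin{lemma}\label{lemIdeal}
Suppose that $X$ is not factorial. Then there are a subset $\Gamma\subset\Sigma$
and a Gorenstein ideal $I$ of socle degree $2d-4$ such that $I_{d-1}$ is base point
free, and such that $J:=(I(\Gamma),x_0)$ satisfies $J\subset I$ and $J_1=I_1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prpDefect} we can choose a minimal subset $\Gamma\subset\Sigma$
which imposes dependent conditions in degree $2d-5$. Then $\#\Gamma\geq2$, and there
is a relation
\[ \sum_{p\in\Gamma}c_p\,g(p)=0\qquad\mbox{for all } g\in S_{2d-5}. \]
By minimality all $c_p$ are nonzero and the relation is unique up to a scalar. Put
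$\lambda(g)=\sum_{p\in\Gamma}c_p\,g(p)$ for $g\in S_{2d-4}$.

A linear form $z$ satisfies $\lambda(zS_{2d-5})=0$ if and only if the numbers
$c_pz(p)$ also give a relation. By uniqueness this means that $z$ is constant on
$\Gamma$, that is, $z\in J_1$. Some linear form is not constant on $\Gamma$, so
$\lambda\neq0$. The Gorenstein ideal $I$ defined by $\lambda$ has $I_1=J_1$, and it
clearly contains $I(\Gamma)$. Hence $J\subset I$. In particular $I_{d-1}$ contains
$x_0^{d-1}$ and the polars, which have no common zero.
\end{proof}

Since $(I(\Gamma):x_0)=I(\Gamma)$, equation \eqref{eqColon} gives
\begin{equation}\label{eqCount}
h_{I(\Gamma)}(k)=\sum_{j=0}^kh_J(j),\qquad
\#\Gamma=\sum_{j\geq0}h_J(j)\geq\sum_{j=0}^{2d-4}h_I(j).
\end{equation}
In particular, the linear span of $\Gamma$ in $\Ps^4$ has dimension $h_I(1)$.

To find surfaces in $X$ we use the classical count with polars.

\begin{lemma}\label{lemBezout}
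Let $Y=V(x,q)\subset\Ps^4$ be a surface, with $\deg x=1$ and $\deg q=m$. If no
irreducible component of $Y$ lies in $X$, then $Y$ contains at most
$\frac12md(d-1)$ nodes of $X$.
\end{lemma}
\begin{proof}
A general polar $g$ vanishes on no component of the curve $Y\cap X$. Hence the
scheme $V(x,q,f,g)$ is finite, of length $md(d-1)$. It contains every node
$p\in Y$. Since $f$ vanishes to order two at $p$, the four equations cannot generate
the maximal ideal of $p$ in $\Ps^4$. So the length at $p$ is at least two.
\end{proof}

\section{Hypersurfaces with defect}\label{secDef}
For $s=2e-2$ the following bound on $h_I$ is the estimate in the proof of
\cite[Theorem 4.1]{Kl}. We will need it for $s=2e-3$ as well.

\begin{proposition}\label{prpLine}
Let $e\geq2$ and $e-1\leq s\leq2e-2$. Let $I$ be Gorenstein of socle degree $s$, with
$I_e$ base point free. Then for every linear form $\ell$ and all
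$0\leq k\leq s-e+1$ we have
\[ h_{(I,\ell)}(k)\geq1\qquad\mbox{and}\qquad h_I(k)\geq k+1. \]
\end{proposition}
\begin{proof}
We may assume that $k\geq1$. Put $A=S/I$ and suppose that $A_k=\ell A_{k-1}$. Then
$A_j=\ell A_{j-1}$ for all $j\geq k$. For $j=s-e+1$ this says, by \eqref{eqDual},
that $\ell:A_{e-1}\to A_e$ is injective. Since $k\leq s-e+1\leq e-1$, we also have
$A_{e-1}=\ell A_{e-2}$, and this space is nonzero because $e-1\leq s$. By
Lemma~\ref{lemBase}, $I_e$ has a base point, a contradiction. This proves the first
inequality. The second follows from Lemma~\ref{lemRes} with $r=1$.
\end{proof}

\begin{theorem}\label{thmPlane}
Suppose that $X$ is not factorial, and let $\Gamma$ and $I$ be as in
Lemma~\ref{lemIdeal}. Then $\#\Gamma\geq(d-1)^2$. If $h_I(1)\leq2$, then $X$ contains
a plane.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prpLine} with $e=d-1$ and $s=2d-4$. By \eqref{eqCount} and
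the symmetry of $h_I$,
\[ \#\Gamma\geq2\sum_{k=0}^{d-3}(k+1)+(d-1)=(d-1)^2. \]
If $h_I(1)\leq2$, then $\Gamma$ lies in a plane. As $(d-1)^2>\frac12d(d-1)$, this
plane lies in $X$ by Lemma~\ref{lemBezout}.
\end{proof}

\section{The conjecture of Ciliberto and Di Gennaro}\label{secCDG}
It remains to treat the case $h_I(1)\geq3$. We show that $h_I$ is then bounded below
by the Hilbert function of a complete intersection of multidegree $(2,e-1,e)$ in
three variables. This replaces the appeal to \cite{Vo} and the case analysis in
\cite[Section 5]{Kl} and \cite{Kv}.

\begin{proposition}\label{prpConic}
Let $e\geq2$. Let $I$ be Gorenstein of socle degree $2e-2$, with $I_e$ base point
free and $h_I(1)\geq3$. Then
\[ h_I(k)\geq2k+1\quad\mbox{for }0\leq k\leq e-2,\qquad\mbox{and}\qquad
h_I(e-1)\geq2e-2. \]
\end{proposition}
\begin{proof}
We have $h_I(0)=1$, so let $1\leq k\leq e-1$. Let $\ell$ be a general linear form,
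and put $A=S/I$ and $B=A/\ell A$. By Proposition~\ref{prpLine} we have $B_j\neq0$
for $0\leq j\leq e-1$. There are three cases.

\emph{Case 1: $\dim B_k\geq2$.} Then $h_I(k)\geq2k+1$ by Lemma~\ref{lemRes}.

\emph{Case 2: $\dim B_k=1$ and $B_{k+1}\neq0$.} Choose a linear form $y$ with
$y^{k+1}\neq0$ in $B$. Then $B_k=\C y^k=yB_{k-1}$, and $y:B_k\to B_{k+1}$ is
injective. By Lemma~\ref{lemBase}, $(I,\ell)_{k+1}$ has a base point. This point lies
in $V(I_k)\cap V(\ell)$. There is no other point in this intersection, because two
points would force $\dim B_k\geq2$. Thus the set $V(I_k)$ meets a general hyperplane
in exactly one point. It therefore has dimension one and degree one, so it contains
a line $L$.

Since $h_I(1)\geq3>h_{I(L)}(1)$, there is a linear form $z\notin I$ which vanishes on
$L$. From $(I,z)_k\subset I(L)$ we get $h_{(I,z)}(k)\geq k+1$. The ideal $(I:z)$ is
Gorenstein of socle degree $2e-3$. It contains $I$, so it is base point free in
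degree $e$. As $k-1\leq e-2$, Proposition~\ref{prpLine} gives
$h_{(I:z)}(k-1)\geq k$. Hence $h_I(k)\geq2k+1$ by \eqref{eqColon}.

\emph{Case 3: $\dim B_k=1$ and $B_{k+1}=0$.} This forces $k=e-1$, so the bound for
$h_I(e-2)$ has already been proved. From $A_e=\ell A_{e-1}$ and \eqref{eqDual} it
follows that $\ell:A_{e-2}\to A_{e-1}$ is injective. Its cokernel is $B_{e-1}$, so
$h_I(e-1)=h_I(e-2)+1\geq2e-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $\Gamma$, $I$ and $J$ be as in Lemma~\ref{lemIdeal}. The bound
$\#\Sigma\geq(d-1)^2$ is part of Theorem~\ref{thmPlane}. Assume now that
$\#\Sigma\leq2(d-2)(d-1)$ and that $X$ contains no plane. Then $h_I(1)\geq3$ by the
same theorem. Proposition~\ref{prpConic} with $e=d-1$, together with \eqref{eqCount}
and the symmetry of $h_I$, yields
\[ \#\Sigma\geq\#\Gamma\geq\sum_{k=0}^{2d-4}h_I(k)
\geq2\sum_{k=0}^{d-3}(2k+1)+(2d-4)=2(d-2)(d-1). \]
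So equality holds throughout. Hence $X$ has exactly $2(d-2)(d-1)$ nodes,
$\Gamma=\Sigma$, $J=I$, and all bounds in Proposition~\ref{prpConic} are attained.
For $d=3$ this would give $h_I(1)=2$, so $d\geq4$. It follows that $h_I(1)=3$ and
$h_I(2)\leq5$. By \eqref{eqCount} the nodes span a hyperplane $H$ and impose at most
$9$ conditions on quadrics. They therefore lie on a quadric surface $Q\subset H$.

Let $d\geq5$. Then $2(d-2)(d-1)>d(d-1)$, so a component of $Q$ lies in $X$ by
Lemma~\ref{lemBezout}. This component is not a plane. Hence $Q$ is irreducible and
$Q\subset X$, which completes the proof for $d\geq5$.

For $d=4$ the count is inconclusive, and we finish with the argument from the proof
of \cite[Theorem 5.5]{Kl}. Here $h_I(2)=4$, so the quadrics in $H$ through the $12$
nodes form a pencil $\langle q_1,q_2\rangle$. If $q_1$ and $q_2$ had a common factor,
then $\Sigma$ would lie in the union of a plane and a line. This is impossible: the
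plane contains at most $6$ nodes by Lemma~\ref{lemBezout}, and the line at most $3$
because the polars are cubics. So for a general polar $g$ the scheme
$V(q_1,q_2,g)\subset H$ has length $12$, and it equals $\Sigma$. Thus $q_1,q_2,g$
generate the ideal of $\Sigma$ in $H$, and their differentials are independent at
each node. Write $f|_H=a_1q_1+a_2q_2+a_3g$. Since $f$ is singular at the nodes, all
$a_i$ vanish on $\Sigma$. Hence the linear form $a_3$ is zero and
$a_1,a_2\in\langle q_1,q_2\rangle$. Then $f|_H$ is a quadratic form in $q_1$ and
$q_2$, so it is divisible by a member of the pencil. This quadric lies in $X$, and it
is irreducible because $X$ contains no plane.
\end{proof}

\begin{remark}
For $d\geq4$ we have $(d-1)^2<2(d-2)(d-1)$, and for $d=3$ the two numbers agree.
Hence Theorem~\ref{thmMain} also contains the result of \cite{ChPlane}: a
non-factorial $X$ with exactly $(d-1)^2$ nodes contains a plane.
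\end{remark}

\end{document}
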